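\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\eYrig}{Y^{\mathrm{rig}}_\eps}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}

\title[Asymptotic rigidity of fiber-reinforced materials]{Asymptotic rigidity of fiber-reinforced materials:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

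\begin{abstract}
Engl, Kreisbeck and Ritorto determined the effective deformations of an elastic cylinder reinforced by parallel rigid fibers: they are the Sobolev maps that move every segment in the fiber direction rigidly. We give a short and elementary proof of their theorem. Necessity follows from one integration by parts along the fibers and the compact Sobolev embedding on the cross section. Sufficiency follows from a cut-off in each cell, with no coordination between the rotations of different fibers. A lifting to $\SO(3)$ is needed only to rewrite the result, and we construct it by iterated cross products. The argument requires neither a topological condition on the cross section nor a lower bound on the fiber thickness. It also gives a brief proof that a partial second-order regularization leaves only rigid body motions in the limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

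Stiff fibers in a soft matrix restrict the ways in which a composite can deform, and these restrictions may persist when the microstructure becomes infinitely fine. For fibers of large but finite stiffness, homogenization can lead to nonlocal and higher-order limit models, see e.g.~\cite{BeB98, BeG05, Bel19}. Fully rigid components instead impose pointwise constraints on the effective deformations. This phenomenon, called asymptotic rigidity, was established for layers by Christowiak \& Kreisbeck~\cite{ChK17, ChK20}, see also~\cite{DFK21}, and for fibers by Engl, Kreisbeck \& Ritorto~\cite{EKR22}. The purpose of this note is to give a simpler proof of the main theorem of~\cite{EKR22}.
\medskip

Let us first recall the model. The body occupies the cylinder $\Omega=\omega\times(0,L)$, where $L>0$ and $\omega\subset\R^2$ is a bounded Lipschitz domain. Fix $\alpha\in(0,\frac12)$. For $\eps>0$ and $k\in\Z^2$, the cell $\eps(k+[0,1)^2)$ carries one fiber, whose cross section is a domain
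\begin{equation}\label{separation}
	\omega_\eps^k\subset \eps\big(k+[\alpha,1-\alpha)^2\big).
\end{equation}
With $\eYrig=\bigcup_{k\in\Z^2}\omega_\eps^k\times\R$, the admissible deformations at scale $\eps$ and their weak limits form the sets
\begin{align*}
	\Acal_\eps&=\{u\in W^{1,p}(\Omega;\R^3): \nabla u\in\SO(3)\text{ a.e.~in }\eYrig\cap\Omega\},\\
	\Acal_0&=\{u\in W^{1,p}(\Omega;\R^3): u_\eps\weakly u\text{ in }W^{1,p}(\Omega;\R^3)\text{ for suitable }u_\eps\in\Acal_\eps\}.
\end{align*}
Two further hypotheses are made in~\cite{EKR22}:
\begin{itemize}
	\item[(H)] $\omega$ is a bi-Lipschitz image of the open unit disk;
	\item[(S)] for some fixed $\delta>0$, every $\omega_\eps^k$ contains an open square $S_\eps^k$ of side length $\delta\eps$.
\end{itemize}
The following result is~\cite[Theorem~1.1]{EKR22} with both of these hypotheses removed.

\begin{theorem}[Characterization of limit deformations]\label{theo:characterization}
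Let $2<p<\infty$, let $\omega\subset\R^2$ be a bounded Lipschitz domain, and assume~\eqref{separation}. Then $\Acal_0=\Acal_\partial=\Acal_\Sigma=\Acal_R$, where
\begin{align*}
	\Acal_\partial&=\{u\in W^{1,p}(\Omega;\R^3):\ \partial_3u\in W^{1,p}(\omega;\Scal^2)\},\\
	\Acal_\Sigma&=\{x\mapsto x_3\Sigma(x')+d(x'):\ \Sigma\in W^{1,p}(\omega;\Scal^2),\ d\in W^{1,p}(\omega;\R^3)\},\\
	\Acal_R&=\{x\mapsto R(x')x+b(x'):\ R\in W^{1,p}(\omega;\SO(3)),\ b\in W^{1,p}(\omega;\R^3)\}.
\end{align*}
\end{theorem}

The only earlier proof known to us is the original one. We compare the two arguments part by part and indicate where our ingredients come from.
\begin{itemize}
\item[(i)] For the necessity, \cite[Section~3]{EKR22} follows a scheme from~\cite{ChK17, FJM02}. The deformations are approximated by piecewise rigid maps, an estimate for adjacent rotations is summed along discrete paths, and the Fr\'echet--Kolmogorov theorem and difference quotients give compactness and regularity. We replace all these steps by the identity
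\[
	\int_0^L\psi\,\partial_3u_\eps\dd x_3=-\int_0^L\dot\psi\,u_\eps\dd x_3,\qquad \psi\in C_c^\infty(0,L).
\]
The left-hand side records the direction of each deformed fiber, while the right-hand side is bounded in $W^{1,p}(\omega;\R^3)$ and hence converges uniformly. The principle that the direction of a long fiber is controlled by its position is already behind~\cite[Lemma~3.1]{EKR22}. Here it takes a linear form that applies to $u_\eps$ on all of $\Omega$.
\medskip

\item[(ii)] For the sufficiency, \cite[Section~4]{EKR22} lifts $\Sigma$ to a field of rotations, extends and smooths this field within $\SO(3)$, and composes it with a map that collapses the fiber cross sections. An average over translations as in~\cite{CoD15} and a diagonal argument finish the construction. We simply glue one rigid motion into each cell. Cut-offs of this kind are a standard device for stiff inclusions, cf.~\cite{BrG95, BeB98}. The observation that makes them work here is that each fiber may be turned about its own axis by an arbitrary angle, since this displaces points only by $O(\eps)$.
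\medskip

\item[(iii)] A lifting is therefore needed only for the identity $\Acal_\Sigma=\Acal_R$. In~\cite{EKR22}, it is deduced under (H) from a theorem of Bethuel \& Chiron~\cite{BeC07} on Sobolev maps and fiber bundles. Our direct construction combines two classical ideas: avoiding a generic point of the target, as in~\cite{HKL86}, and transporting a frame in small steps along a homotopy, as in~\cite[\S 11]{Ste51}.
\medskip

\item[(iv)] That (S) can be dropped is in line with the theory of convex fibered media, where for $p>2$ even arbitrarily thin fibers are tied to the matrix for reasons of capacity, see~\cite{Bel19}.
\end{itemize}

The averages in (i) also lead to a short proof of the second result of Engl, Kreisbeck \& Ritorto, namely~\cite[Theorem~1.2]{EKR22}.

\begin{theorem}[Rigidity under partial regularization]\label{theo:regularization}
Let $1<p<\infty$ and assume~\eqref{separation} and {\rm (S)}. If $u_\eps\in\Acal_\eps$ satisfy $u_\eps\weakly u$ in $W^{1,p}(\Omega;\R^3)$ and
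\begin{equation}\label{second_derivatives}
	\sup_\eps\|\partial_i\partial_ju_\eps\|_{L^p(\Omega;\R^3)}<\infty\qquad\text{for } i,j\in\{1,2\},
\end{equation}
then $u(x)=Rx+b$ with constant $R\in\SO(3)$ and $b\in\R^3$.
\end{theorem}

Section~\ref{sec:preliminaries} lists the classical facts that we use and contains the lifting lemma. Theorem~\ref{theo:characterization} is proved in Sections~\ref{sec:necessity} and~\ref{sec:sufficiency}, and Theorem~\ref{theo:regularization} in Section~\ref{sec:regularization}.

\section{Preliminaries and tools}\label{sec:preliminaries}

\subsection{Notation}
Points of $\R^3$ are written as $x=(x',x_3)$ with $x'=(x_1,x_2)$, and $\nabla'$ is the gradient with respect to $x'$. We write $e_1,e_2,e_3$ for the standard basis of $\R^3$, $\Scal^2$ for its unit sphere, and $(a|b|c)$ for the matrix with columns $a,b,c$. The derivative of a function $\psi$ of one variable is $\dot\psi$. A domain is a non-empty connected open set. Functions on $\omega$ are also regarded as functions on $\Omega$ that do not depend on $x_3$. The parameter $\eps$ runs through an arbitrary sequence of positive numbers tending to zero.

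\subsection{Tools for Sobolev functions}
We use the following textbook facts for $2<p<\infty$, see~\cite[Chapters~4--6]{AdF03} and~\cite[Chapter~4]{EvG15}. Functions of class $W^{1,p}$ in two variables have continuous representatives, with which they will always be identified. Every $f\in W^{1,p}(\omega;\R^3)$ has an extension in $W^{1,p}(\R^2;\R^3)$, and the embedding
\begin{equation}\label{embedding}
	W^{1,p}(\omega;\R^3)\hookrightarrow C(\overline\omega;\R^3)\quad\text{is compact.}
\end{equation}
By the product and chain rules, $W^{1,p}(\omega;\R^3)$ is closed under cross products, and it contains $f/|f|$ along with any $f$ that has no zero in $\overline\omega$. On an open square $Q$ of side length $\eps$, Morrey's inequality reads
\begin{equation}\label{morrey}
	|f(y)-f(z)|^p\leq C_p\,\eps^{p-2}\int_Q|\nabla'f|^p\dd x'\qquad\text{for }f\in W^{1,p}(Q;\R^3)\text{ and }y,z\in Q.
\end{equation}

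We also use Liouville's theorem in the version of Reshetnyak~\cite{Res67}: \emph{if a Sobolev map $v$ on a domain in $\R^3$ satisfies $\nabla v\in\SO(3)$ a.e., then $\nabla v$ is constant.} To recall the well-known proof, $\nabla v=\cof\nabla v$ is divergence-free, so $v$ is harmonic, and then $2|\nabla^2v|^2=\Delta|\nabla v|^2=0$.

The next lemma enters only in the last line of the proof of Theorem~\ref{theo:characterization}.

\begin{lemma}[Lifting by cross products]\label{lem:lifting}
Let $2<p<\infty$. Every $\Sigma\in W^{1,p}(\omega;\Scal^2)$ is the third column of some $R\in W^{1,p}(\omega;\SO(3))$.
\end{lemma}

\begin{proof}
As $\Sigma$ is continuous on $\overline\omega$, the Weierstrass theorem provides a polynomial map $P:\R^2\to\R^3$ with $\max_{\overline\omega}|P-\Sigma|<1$. The image $P(\R^2)$ is a Lebesgue null set in $\R^3$. After subtracting a small constant vector from $P$, we may thus assume in addition that $P$ has no zeros. Then $(t,x')\mapsto P(tx')$ is uniformly continuous and bounded away from zero on $[0,1]\times\overline\omega$. Hence, for $N$ large enough, the maps
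\[
	F_j(x')=P\big(\tfrac jN x'\big)\quad\text{for }j=0,\dots,N,\qquad F_{N+1}=\Sigma,
\]
satisfy $|F_j-F_{j-1}|<|F_j|$, and therefore $F_j\cdot F_{j-1}>0$, on $\overline\omega$ for $j=1,\dots,N+1$.

Choose a constant vector $n_0\neq0$ orthogonal to $F_0=P(0)$, and set $n_j=F_j\times n_{j-1}$ for $j=1,\dots,N+1$. Each $n_j$ lies in $W^{1,p}(\omega;\R^3)$ and is orthogonal to $F_j$. Consequently,
\[
	n_j\times F_{j-1}=(F_j\cdot F_{j-1})\,n_{j-1},
\]
which shows by induction that no $n_j$ has a zero in $\overline\omega$. With $n=n_{N+1}/|n_{N+1}|$, the map $R=(n\,|\,\Sigma\times n\,|\,\Sigma)$ has the required properties.
\end{proof}

\section{Proof of necessity}\label{sec:necessity}

For $\psi\in C_c^\infty(0,L)$ and an integrable function $f$ on $\Omega$, define the weighted average
\[
	\av{f}{\psi}(x')=\int_0^L\psi(t)f(x',t)\dd t,\qquad x'\in\omega.
\]

\begin{lemma}[Averages gain a derivative]\label{lem:average}
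Let $1<p<\infty$ and $\psi\in C_c^\infty(0,L)$. Then $v\mapsto\av{\partial_3v}{\psi}$ is a bounded linear map from $W^{1,p}(\Omega;\R^3)$ to $W^{1,p}(\omega;\R^3)$.
\end{lemma}

\begin{proof}
Integration by parts gives $\av{\partial_3v}{\psi}=-\av{v}{\dot\psi}$. The map $\av{\,\cdot\,}{\dot\psi}$ is bounded from $L^p(\Omega)$ to $L^p(\omega)$ by H\"older's inequality, and it commutes with the weak derivatives $\partial_1$ and $\partial_2$ by Fubini's theorem.
\end{proof}

\begin{proposition}[Structure of weak limits]\label{prop:necessity}
If $2<p<\infty$, then $\Acal_0\subset\Acal_\partial$.
\end{proposition}

\begin{proof}
Let $u_\eps\in\Acal_\eps$ with $u_\eps\weakly u$ in $W^{1,p}(\Omega;\R^3)$. By Lemma~\ref{lem:average} and~\eqref{embedding},
\begin{equation}\label{uniform}
	\av{\partial_3u_\eps}{\psi}\to\av{\partial_3u}{\psi}\quad\text{in }C(\overline\omega;\R^3)\qquad\text{for every }\psi\in C_c^\infty(0,L).
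\end{equation}
Fix $\psi_0\in C_c^\infty(0,L)$ with integral one and set $\Sigma=\av{\partial_3u}{\psi_0}\in W^{1,p}(\omega;\R^3)$.

Let $z\in\omega$. For small $\eps$, the cell containing $z$ is a subset of $\omega$. Pick a point $z_\eps$ in the fiber cross section $\omega_\eps^k$ of this cell, so that $z_\eps\to z$. By Liouville's theorem, $\partial_3u_\eps$ equals a constant unit vector $\sigma_\eps$ on $\omega_\eps^k\times(0,L)$. The continuous function $\av{\partial_3u_\eps}{\psi}$ therefore equals $\sigma_\eps\int_0^L\psi\dd t$ on the open set $\omega_\eps^k$, and~\eqref{uniform} yields
\[
	\av{\partial_3u}{\psi}(z)=\lim_{\eps\to0}\av{\partial_3u_\eps}{\psi}(z_\eps)=\lim_{\eps\to0}\Big(\sigma_\eps\int_0^L\psi\dd t\Big).
\]
For $\psi=\psi_0$, this says that $\sigma_\eps\to\Sigma(z)$, and so $|\Sigma(z)|=1$. For general $\psi$, it then says that $\av{\partial_3u-\Sigma}{\psi}(z)=0$. Since $z$ and $\psi$ are arbitrary, $\partial_3u=\Sigma\in W^{1,p}(\omega;\Scal^2)$.
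\end{proof}

\section{Proof of sufficiency in Theorem~\ref{theo:characterization}}\label{sec:sufficiency}

In each cell, we take any rigid motion that agrees with the given map on one vertical segment, and we insert it by means of a cut-off function.

\begin{proposition}[Approximation by cut-off]\label{prop:sufficiency}
If $2<p<\infty$, then $\Acal_\Sigma\subset\Acal_0$.
\end{proposition}

\begin{proof}
Let $u(x)=x_3\Sigma(x')+d(x')$ belong to $\Acal_\Sigma$. Extend $\Sigma$ and $d$ to elements of $W^{1,p}(\R^2;\R^3)$, with no constraint on their values outside $\omega$, and put $g=1+|\nabla'\Sigma|^p+|\nabla'd|^p$.
\medskip

\textit{Step 1: Construction.} Let $Q_\eps^k=\eps(k+(0,1)^2)$ and $I_\eps=\{k\in\Z^2:Q_\eps^k\cap\omega\neq\emptyset\}$. For $k\in I_\eps$, choose any point $z_\eps^k\in Q_\eps^k\cap\omega$ and any $R_\eps^k\in\SO(3)$ with $R_\eps^ke_3=\Sigma(z_\eps^k)$. Fix $\eta\in C_c^\infty((0,1)^2)$ with $\eta=1$ on $[\alpha,1-\alpha]^2$, and define for $x\in\Omega$
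\begin{align*}
	r_\eps^k(x)&=R_\eps^k\big(x-(z_\eps^k,0)\big)+d(z_\eps^k),\\
	u_\eps(x)&=u(x)+\sum_{k\in I_\eps}\eta\big(\tfrac{x'}{\eps}-k\big)\big(r_\eps^k(x)-u(x)\big).
\end{align*}
The sum is finite, and its $k$th term vanishes outside $\Omega_\eps^k=(Q_\eps^k\cap\omega)\times(0,L)$. If $\omega_\eps^k$ meets $\omega$, then~\eqref{separation} shows that $k\in I_\eps$ and that $u_\eps=r_\eps^k$ on $(\omega_\eps^k\cap\omega)\times(0,L)$. Thus $u_\eps\in\Acal_\eps$.
\medskip

\textit{Step 2: Convergence.} Below, $C$ depends only on $p$, $L$ and $\eta$. For $x\in\Omega_\eps^k$, we have
\[
	|r_\eps^k(x)-u(x)|\leq|x'-z_\eps^k|+L\,|\Sigma(x')-\Sigma(z_\eps^k)|+|d(x')-d(z_\eps^k)|.
\]
By~\eqref{morrey} and $|x'-z_\eps^k|\leq\sqrt2\,\eps$, it follows that $|r_\eps^k-u|^p\leq C\eps^{p-2}\int_{Q_\eps^k}g\dd x'$ on $\Omega_\eps^k$, a set of volume at most $L\eps^2$. Moreover, $|\nabla r_\eps^k-\nabla u|^p\leq Cg$ a.e.~in $\Omega_\eps^k$. The product rule now gives
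\begin{align*}
	\int_\Omega\eps^{-p}|u_\eps-u|^p+|\nabla u_\eps-\nabla u|^p\dd x
	&\leq C\sum_{k\in I_\eps}\int_{\Omega_\eps^k}\eps^{-p}|r_\eps^k-u|^p+|\nabla r_\eps^k-\nabla u|^p\dd x\\
	&\leq C\sum_{k\in I_\eps}\int_{Q_\eps^k}g\dd x'.
\end{align*}
The last sum is bounded uniformly in $\eps$, because the squares are disjoint and lie in a fixed bounded set. Hence $(u_\eps)_\eps$ is bounded in $W^{1,p}(\Omega;\R^3)$ and converges to $u$ in $L^p(\Omega;\R^3)$, so that $u_\eps\weakly u$ in $W^{1,p}(\Omega;\R^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:characterization}]
If $u\in\Acal_\partial$ and $\Sigma=\partial_3u$, then $d=u-x_3\Sigma$ lies in $W^{1,p}(\Omega;\R^3)$ and satisfies $\partial_3d=0$, that is, $d\in W^{1,p}(\omega;\R^3)$. Together with Propositions~\ref{prop:necessity} and~\ref{prop:sufficiency}, this gives
\[
	\Acal_0\subset\Acal_\partial\subset\Acal_\Sigma\subset\Acal_0.
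\]
Finally, $R(x')x+b(x')=x_3\Sigma(x')+d(x')$ holds whenever
\[
	\Sigma=Re_3\qquad\text{and}\qquad d=b+x_1Re_1+x_2Re_2.
\]
Given $R$ and $b$, these relations define $\Sigma$ and $d$, whence $\Acal_R\subset\Acal_\Sigma$. Given $\Sigma$ and $d$, we take $R$ from Lemma~\ref{lem:lifting} and solve for $b$, whence $\Acal_\Sigma\subset\Acal_R$.
\end{proof}

\section{Regularization in the cross-section variables}\label{sec:regularization}

Under the bound~\eqref{second_derivatives}, the averages of all three columns of $\nabla u_\eps$ are compact, so the full constraint passes to the limit.

\begin{proof}[Proof of Theorem~\ref{theo:regularization}]
Let $\psi\in C_c^\infty(0,L)$ have integral one, and set $V_\eps=\av{\nabla u_\eps}{\psi}$ and $V=\av{\nabla u}{\psi}$. The first two columns of $V_\eps$ are bounded in $W^{1,p}(\omega;\R^3)$ by~\eqref{second_derivatives}, and the third by Lemma~\ref{lem:average}. By Rellich's theorem, the weak convergence $V_\eps\weakly V$ in $L^p(\omega;\R^{3\times3})$ is therefore strong.

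Let $S_\eps$ be the union of the squares $S_\eps^k$ from (S) whose cells are contained in $\omega$. Liouville's theorem gives $V_\eps\in\SO(3)$ a.e.~in $S_\eps$. Each of these squares fills the fraction $\delta^2$ of its cell, so $\int_{S_\eps}f\dd x'\to\delta^2\int_\omega f\dd x'$ for $f\in C_c(\omega)$, and by density for all $f\in L^1(\omega)$. Thus,
\[
	\delta^2\int_\omega\dist(V,\SO(3))\dd x'=\lim_{\eps\to0}\int_{S_\eps}\dist(V,\SO(3))\dd x'\leq\lim_{\eps\to0}\int_\omega|V-V_\eps|\dd x'=0.
\]
Now take $\psi=\rho_h(x_3-\cdot)$, where $\rho_h$ is a standard mollifier supported in $(-h,h)$ and $h<x_3<L-h$. We find that the mollification of $\nabla u$ in the variable $x_3$ lies in $\SO(3)$ a.e.~in $\omega\times(h,L-h)$. Letting $h\to0$ yields $\nabla u\in\SO(3)$ a.e.~in $\Omega$, and $\nabla u$ is constant by Liouville's theorem.
\end{proof}

\end{document}
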